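\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\title{On zeros of self-inversive exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for all zeros of a self-inversive exponential polynomial with arbitrary real frequencies to be real, multiple zeros being allowed. We also express the proportion of real zeros as a limit of signatures of Toeplitz matrices. The condition is the positivity of an explicit Hamiltonian of a canonical system. This Hamiltonian is a pure jump function. It has finitely many jumps only in the case of ordinary polynomials, and its jumps can be dense in an interval.
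\end{abstract}
\maketitle

\section{Introduction}

A finite sum $A(z)=\sum_\lambda a_\lambda e^{i\lambda z}$ with real frequencies $\lambda$ and complex coefficients is called an \emph{exponential polynomial}. We call it \emph{self-inversive} if $a_{-\lambda}=\overline{a_\lambda}$, that is, if it is real on the real line. Its nonreal zeros then come in conjugate pairs, and one would like to read off from the coefficients whether there are any, and how many. A real self-reciprocal polynomial $P$ of degree $2g$ gives the example
\begin{equation}\label{poly}
A(z)=q^{-igz}P(q^{iz})\qquad(q>1),
\end{equation}
whose real zeros correspond to the zeros of $P$ on the unit circle. More generally, self-inversive polynomials correspond to the case of commensurable frequencies. In this paper the frequencies are arbitrary.

For polynomials, the classical answer is given by the Hermitian forms of Hermite, Schur and Cohn (see \cite{KN}). Suzuki \cite{Su12} proved that the zeros of $P$ are simple and lie on the unit circle exactly when $2g$ rational functions of its coefficients are positive. These functions give the values of a step function, which is the Hamiltonian of a canonical system. Multiple zeros are handled there by a family of tests depending on a parameter $\omega>0$. He later found determinant formulas \cite{Su18} and treated complex coefficients \cite{Su21}; in \cite{Su21} the sign changes of the Hamiltonian count zeros when no Schur--Cohn determinant vanishes. Makarov and Poltoratski obtained step Hamiltonians from periodic spectral measures by means of orthogonal polynomials, and recovered more general Hamiltonians as derivatives of reproducing kernels (see \cite{MPZ}). The step Hamiltonians in these works all come from commensurable frequencies.

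For general frequencies, Alon--Cohen--Vinzant \cite{ACV} showed that the exponential polynomials with only real zeros are the restrictions of Lee--Yang polynomials, which were used in \cite{KS} to construct Fourier quasicrystals. Conditions on the coefficients for special families are given by Wen--Yao \cite{WY}. The use of a positive operator to locate zeros of entire functions goes back to Krein and to Sakhnovich \cite{Sa}. Toeplitz operators and Szeg\H{o} functions on ordered groups were studied in \cite{Hi,RSW}, layered media with finitely many layers of unequal thickness in \cite{Gi}, and Hamiltonians of bounded variation in \cite{Ze}.

Our first result removes from the criterion of \cite{Su12} the hypotheses that the frequencies are commensurable, the coefficients real and the zeros simple, and it uses no auxiliary parameter (Theorem \ref{thm_crit}). The second result counts the nonreal zeros when the criterion fails, with no nondegeneracy assumption (Theorem \ref{thm_count}).

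After recalling canonical systems in Section \ref{sec_can}, we construct the Hamiltonian in Section \ref{sec_II} (Theorem \ref{thm_H}). The frequencies now generate a dense group in general, so the usual step-by-step recursion is not available. We prove that the Hamiltonian is nevertheless the sum of its jumps. In fact pure jump Hamiltonians correspond bijectively to a class of absolutely convergent exponential series (Theorem \ref{thm_bij}), in analogy with Baxter's theorem \cite{Ba}. We also show that the step Hamiltonians of \cite{Su12} never occur for incommensurable frequencies (Theorem \ref{thm_rig}).

Theorem \ref{thm_H} is proved in Section \ref{sec_pH}, Theorems \ref{thm_crit} and \ref{thm_count} in Sections \ref{sec_pcrit} and \ref{sec_pcount}, and the other results in Section \ref{sec_prest}. Section \ref{sec_end} describes what remains open.

\section{Results I: Toeplitz operators attached to exponential polynomials}

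\subsection{Linear system}
Put $e_\gamma(z)=e^{i\gamma z}$ and $f^\sharp(z)=\overline{f(\bar z)}$. We identify a function $\gamma\mapsto u[\gamma]$ on $\R$ with the formal series $u=\sum u[\gamma]e_\gamma$. Thus square brackets denote coefficients, round brackets denote values, and $u^\sharp[\gamma]=\overline{u[-\gamma]}$. The \emph{frequencies} of $u$ are the $\gamma$ with $u[\gamma]\neq0$. The spaces $\ell^p(I)$, $I\subset\R$, refer to counting measure, and $W_L:=\ell^1([-L,L])$. For an operator, $T\gg0$ means that $T\geq c$ for some $c>0$.

Let $L>0$, and let $E\in W_L$ satisfy
\begin{equation}\label{stand}
|E[-L]|>|E[L]|.
\end{equation}
Write $E=A-iB$ with $A=A^\sharp$ and $B=B^\sharp$. The main example is $B=-A'$, where $A$ is a self-inversive exponential polynomial with largest frequency $L$. Then $E[\pm L]=(1\mp L)A[\pm L]$, so \eqref{stand} holds.

Since $A[-L]\ne0$, a geometric series gives
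\[
F:=-\frac{iB}{A}=\sum_{\gamma\geq0}F[\gamma]e_\gamma ,\qquad \Re F[0]>0,
\]
with absolute convergence in some half-plane $\Im z\geq Y$. We define the formal series $w$ and, for bounded $I\subset\R$, the bounded self-adjoint operator $T_I$ on $\ell^2(I)$ by
\[
w:=F+F^\sharp,\qquad T_I:=\bigl(w[\gamma-\gamma']\bigr)_{\gamma,\gamma'\in I}.
\]
If $E$ is an exponential polynomial, then $w$ has finitely many frequencies in each bounded interval, and its coefficients are computed recursively from $AF=-iB$.

Let $t\geq0$. If $T_{(0,t]}$ is invertible, the linear system
\begin{equation}\label{Phi}
\Phi_t[0]=1,\qquad (w\Phi_t)[\gamma]=0\quad(0<\gamma\leq t)
\end{equation}
has a unique solution $\Phi_t\in\ell^2([0,t])$. We put
\[
\sigma_t:=(w\Phi_t)[0],\qquad \alpha_t:=-\Phi_t[t]\quad(t>0).
\]
The real number $\sigma_t$ is the Schur complement of $T_{(0,t]}$ in $T_{[0,t]}$.

Now let $E$ be an exponential polynomial. The exponential polynomials with frequencies in a finitely generated group form a ring of Laurent polynomials, and greatest common divisors do not change when the group is enlarged. Let $G$ be a greatest common divisor of $A$ and $B$. Multiplying it by some $ce_\beta$, we arrange that $G=G^\sharp$. Put
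\[
E_0=A_0-iB_0:=E/G,\qquad L_0:=\text{the largest frequency of }A_0 .
\]
Then $E_0$ has the same $F$ and satisfies \eqref{stand} with $L_0>0$ in place of $L$. We fix a group $\Gamma=\Z\ell_1\oplus\dots\oplus\Z\ell_d\subset\R$ containing the frequencies of $A$, $B$ and $G$.

If $B=-A'$, then $A_0$ is the product of the distinct irreducible factors of $A$, and is coprime to $A_0'$. Indeed, a relation $p'=hp$ forces $h$ to be constant, by comparison of extreme frequencies, and then $p$ is a unit.

\subsection{The first result}

\begin{theorem}\label{thm_crit}
For an exponential polynomial $E$ satisfying \eqref{stand}, the following are equivalent:
\begin{enumerate}
\item $|E^\sharp(z)|\leq|E(z)|$ for $\Im z>0$;
\item $T_{[0,2L_0)}\geq0$;
\item $T_{[0,t]}\gg0$ for every $0\leq t<2L_0$;
\item $T_{(0,t]}$ is invertible and $\sigma_t>0$ for every $0\leq t<2L_0$.
\end{enumerate}
If $B=-A'$, they hold if and only if all zeros of $A$ are real.
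\end{theorem}

\begin{remark}\label{rem_ker}
The range in (3) is exact. We have $wA_0=-iB_0+iB_0=0$, so $T_{[0,2L_0]}$ always has a kernel. The equivalence of (1) and (2) is of the classical Bezoutian type (compare \cite{Sa}); the point of the theorem lies in (3) and (4).
\end{remark}

\begin{remark}
In the case \eqref{poly}, $w[n\log q]/\log q$ is the sum of the $(-n)$th powers of the zeros of $P$, and $2L_0/\log q$ is the number of distinct zeros. The $\sigma_t$ are ratios of consecutive Toeplitz determinants, so (4) consists of finitely many inequalities.
\end{remark}

\subsection{The second result}
Let $\dens(f)$ be the limit, as $x\to\infty$, of $x^{-1}$ times the number of zeros of $f$ in $\{0\leq\Re z<x,\ \Im z>0\}$, counted with multiplicity. Its existence for exponential polynomials is classical \cite{JT}, and our proof also shows it in the cases needed. Consider the finite sets
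\[
\Gamma_R:=[0,2L_0)\cap\{n_1\ell_1+\dots+n_d\ell_d:\ n_j\in\Z,\ |n_2|,\dots,|n_d|\leq R\},
\]
and let $\nu_R^+$ and $\nu_R^-$ be the numbers of positive and negative eigenvalues of the matrix $T_{\Gamma_R}$.

\begin{theorem}\label{thm_count}
For every exponential polynomial $E$ satisfying \eqref{stand},
\[
\lim_{R\to\infty}\frac{\nu_R^-}{\#\Gamma_R}=\frac{\pi}{L_0}\dens(E_0),\qquad
\lim_{R\to\infty}\frac{\nu_R^++\nu_R^-}{\#\Gamma_R}=1.
\]
If $B=-A'$, then $\dens(E_0)=\dens(A_0)$, and
\[
\lim_{R\to\infty}\frac{\nu_R^+-\nu_R^-}{\#\Gamma_R}
=\lim_{x\to\infty}\frac{\#\{\rho\in[0,x):A(\rho)=0\}}{\#\{\rho\in\C:\ 0\leq\Re\rho<x,\ A(\rho)=0\}},
\]
where the zeros are counted without multiplicity.
\end{theorem}

For $d=1$ the matrix does not depend on $R$, and this is the theorem of Hermite, Schur and Cohn.

\section{Canonical systems}\label{sec_can}

We use an additive variable $a$, which is the logarithm of the variable in \cite{Su12}.

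\begin{definition}
A \emph{canonical system} on $[0,b)$ is an equation
\begin{equation}\label{can}
-\frac{\partial}{\partial a}\begin{bmatrix}A(a,z)\\B(a,z)\end{bmatrix}
=zJH(a)\begin{bmatrix}A(a,z)\\B(a,z)\end{bmatrix},\qquad J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},
\end{equation}
whose \emph{Hamiltonian} $H$ is locally integrable and is real, nonzero and positive semidefinite almost everywhere. Solutions are locally absolutely continuous in $a$.
\end{definition}

De Branges \cite[Theorem 40]{dB} attaches such a system to a function $E=A-iB$ of the Hermite--Biehler class. The solution starts from $(A,B)$, and
\[
K(a;z):=\frac{\Im\bigl(\overline{A(a,z)}B(a,z)\bigr)}{\pi\Im z}\qquad(\Im z>0)
\]
tends to $0$ at the right endpoint. His theorem gives no formula for $H$, and we shall not use it.

\begin{definition}
A function $g$ from $[0,b)$ to a Banach space is a \emph{jump function} if $g(t)=g(0)+\sum_{0<s\leq t}\Delta_s$ with $\sum_{0<s<b}\|\Delta_s\|<\infty$.
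\end{definition}

Jump functions form a Banach space under the norm $\|g(0)\|+\sum\|\Delta_s\|$. They are preserved by bounded bilinear maps and, in finite dimensions, by functions that are smooth near the closure of their range.

\section{Results II: Differential equations attached to exponential polynomials}\label{sec_II}

\subsection{Construction of the system}
Let $t=2a$. We say that $H(a)$ \emph{is defined} if $T_{(0,t]}$ is invertible, $\Phi_t\in\ell^1$ and $\sigma_t\neq0$. In that case let $\Psi_t$ be the part of $F\Phi_t$ with frequencies in $[0,t]$, and put
\begin{equation}\label{defH}
H(a):=\frac{2}{\sigma_t}\begin{bmatrix}|\Psi_t(0)|^2&-\Im\bigl(\Phi_t(0)\overline{\Psi_t(0)}\bigr)\\[2pt]
-\Im\bigl(\Phi_t(0)\overline{\Psi_t(0)}\bigr)&|\Phi_t(0)|^2\end{bmatrix}.
\end{equation}
If $\sigma_t>0$, we also put $\phi_t=\sigma_t^{-1/2}e_{-a}\Phi_t$, $\psi_t=\sigma_t^{-1/2}e_{-a}\Psi_t$, and
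\[
N_t:=\begin{bmatrix}\psi_t^\sharp&-i\phi_t^\sharp\\ \psi_t&i\phi_t\end{bmatrix},\qquad
\begin{bmatrix}A(a,z)\\B(a,z)\end{bmatrix}:=N_t(0)^{-1}N_t(z)\begin{bmatrix}A(z)\\B(z)\end{bmatrix}.
\]

\begin{theorem}\label{thm_H}
Let $E$ be an exponential polynomial satisfying \eqref{stand} and condition {\rm(3)} of Theorem \ref{thm_crit}.
\begin{enumerate}
\item For $0\leq a<L_0$, the matrix $H(a)$ is defined and positive definite, and $\det H(a)=1$. For every $b<L_0$, $H$ is a jump function on $[0,b)$ and $\sum_{t<2b}|\alpha_t|<\infty$. It is discontinuous at $a$ exactly when $\alpha_{2a}\neq0$, and then $2a\in\Gamma$.
\item $A(a,\cdot)$ and $B(a,\cdot)$ are real entire functions in $W_{L-a}$. They solve \eqref{can} on $[0,L_0)$, and they equal $A$ and $B$ at $a=0$.
\item $\lim_{a\to L_0}K(a;z)=0$ for $\Im z>0$.
\end{enumerate}
If $E$ has real coefficients, then $H=\diag(m^{-1},m)$ with
\begin{equation}\label{prod}
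m(a)=\frac1{F[0]}\prod_{0<t\leq2a}\frac{1-\alpha_t}{1+\alpha_t}.
\end{equation}
\end{theorem}

\begin{corollary}
Let $A$ be a nonconstant self-inversive exponential polynomial and $B=-A'$. All zeros of $A$ are real if and only if $H(a)$ is defined and positive definite for every $0\leq a<L_0$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{thm_crit} and \ref{thm_H}, noting that $H(a)>0$ implies $\sigma_{2a}>0$.
\end{proof}

\subsection{The class of Hamiltonians}
Let $\mathcal J_L$ be the set of jump functions on $[0,L)$ whose values are real positive definite $2\times2$ matrices of determinant one.

\begin{theorem}\label{thm_bij}
For $H\in\mathcal J_L$, take the solution of \eqref{can} that tends to ${}^t(1,0)$ as $a\to L$, and put $E(z)=A(0,z)-iB(0,z)$. Then $H\mapsto E$ is a bijection from $\mathcal J_L$ onto
\[
\Bigl\{E\in W_L:\ E(0)=1,\ \inf_{\Im z\geq0}|e^{iLz}E(z)|>0\Bigr\}.
\]
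Its inverse is given by \eqref{defH}.
\end{theorem}

In particular, \eqref{prod} is the step function of \cite{Su12} in the case \eqref{poly} with simple zeros on the unit circle. For general frequencies, simple zeros can be arbitrarily close to each other. Call a set \emph{separated} if the distances between its points have a positive lower bound.

\begin{corollary}\label{cor_sep}
Let $A$ be a nonconstant self-inversive exponential polynomial and $B=-A'$. The following are equivalent:
\begin{enumerate}
\item the zeros of $A$ are real, simple and separated;
\item $T_{[0,2L)}\gg0$;
\item $H$ is defined, positive definite and of bounded variation on $[0,L)$.
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thm_rig}
Let $A$ be a nonconstant self-inversive exponential polynomial with only real zeros, and let $B=-A'$. Then $H$ has finitely many jumps in $[0,L_0)$ if and only if the frequencies of $A$ are commensurable. Moreover, there is an $A$ with real, simple and separated zeros for which the jumps are dense in an interval.
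\end{theorem}

\section{Proof of Theorem \ref{thm_H}}\label{sec_pH}

In this section $E$ is any element of $W_L$ satisfying \eqref{stand}.

\subsection{Preparations}
Let $PW_b$ be the space of functions $u(z)=\int_{-b}^b\check u(s)e^{isz}ds$ with $\check u\in L^2$, normed by $L^2(\R)$. For large $Y$, let $\oint$ denote the integral along $\Im\zeta=Y$ minus the integral along $\Im\zeta=-Y$, both from left to right. For $u,v\in PW_L$, put $Q(u,v):=\oint Fuv^\sharp\,d\zeta$. On the lower line we have $F=-F^\sharp$. Integrating termwise and moving both lines to $\R$ gives
\begin{equation}\label{Qw}
Q(u,v)=2\pi\sum_{|\gamma|<2L}w[\gamma]\int\check u(s-\gamma)\overline{\check v(s)}\,ds .
\end{equation}
Thus $Q$ is a bounded Hermitian form. We write $Q(u)=Q(u,u)$.

\begin{lemma}\label{lem_QT}
Let $0<b\leq L$ and $c\geq0$. Then $Q(u)\geq c\|u\|^2$ on $PW_b$ if and only if $T_{[0,2b)}\geq c$.
\end{lemma}
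\begin{proof}
A finitely supported vector $v$ on $[0,2b)$ can be translated into $(-b,b)$. Applying \eqref{Qw} to $\check u=\varepsilon^{-1/2}\sum v[\gamma]1_{[\gamma,\gamma+\varepsilon]}$ and letting $\varepsilon\to0$ proves one direction.

Conversely, the countable abelian group generated by the frequencies of $w$ contains finite sets $X_n$ with $\#(X_n\cap(X_n+\gamma))/\#X_n\to1$ for each of its elements $\gamma$. Apply the hypothesis to the vector $(\check u(s+\gamma))_{\gamma\in X_n}$, which is supported in an open interval of length $2b$. Integrate over $s\in\R$, divide by $\#X_n$, and let $n\to\infty$.
\end{proof}

The next proposition is the key step. Playing the polynomial growth of supports against a geometric series is an idea familiar from \cite{Hu,DMS}; here it is used to control the variation in $t$.

\begin{proposition}\label{prop_jump}
If $T_{[0,\tau)}\gg0$, then $t\mapsto\Phi_t$ is an $\ell^1$-valued jump function on $[0,\tau)$.
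\end{proposition}
\begin{proof}
Discard the frequencies of $w$ outside $(-\tau,\tau)$, and put $k=1-w/\|w\|_1$. The compression to $\ell^2([0,\tau))$ of multiplication by $k$ has norm $r<1$. Let $\chi_t$ keep the frequencies in $(0,t]$ and delete the others. Then \eqref{Phi} reads $\Phi_t=1+\chi_tk\Phi_t$, so
\begin{equation}\label{neumann}
\Phi_t=\sum_{n\geq0}(\chi_tk)^n1 .
\end{equation}

Write $k=k_0+k_1$, where $k_0$ has a finite number $m$ of frequencies, $\|k_1\|_1=\varepsilon$ and $r+2\varepsilon<1$. Regard $k$ as a sum of \emph{letters}: $k_0$, of weight $r+\varepsilon$, and the terms $k_1[\beta]e_\beta$, of weight $|k_1[\beta]|$. The compression of a letter has norm at most its weight, and the weights add up to $r+2\varepsilon$.

Fix letters $l_1,\dots,l_n$, let $\pi_n$ be the product of their weights, and put $g(t)=\chi_tl_n\cdots\chi_tl_11$. After each step, the frequencies lie in a translate, independent of $t$, of the set of sums of a fixed number $j\leq n$ of frequencies of $k_0$. This set has at most $(n+1)^m$ points. So all frequencies occurring in the computation lie in a set $X$, independent of $t$, with at most $M=(n+1)^{m+1}$ points.

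Since $g(t)$ depends only on $X\cap(0,t]$, it is a right-continuous step function with at most $M$ jumps. Moreover $\|g(t)\|_1\leq M^{1/2}\|g(t)\|_2\leq M^{1/2}\pi_n$. Hence its norm as a jump function is at most $3M^{3/2}\pi_n$. Summing over all choices of letters, we see that the $n$th term of \eqref{neumann} has norm at most $3(n+1)^{3(m+1)/2}(r+2\varepsilon)^n$. The series therefore converges in the space of jump functions.
\end{proof}

\subsection{Proof of (1) and (2)}
For an exponential polynomial it suffices to treat $E_0$, because the solution for $E$ is $G$ times the solution for $E_0$. So we assume that $T_{[0,\tau)}\gg0$ for some $\tau\leq2L$, and we work with $0\leq t<\tau$.

By Proposition \ref{prop_jump}, $\sigma_t$ is a jump function. It has a positive lower bound, since $\sigma_t=\langle T_{[0,t]}\Phi_t,\Phi_t\rangle$. Restriction to $[0,t]$ preserves $\ell^1$-valued jump functions, so $\Psi_t$ is a jump function too. We claim that
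\begin{equation}\label{spec}
\begin{aligned}
&F\Phi_t-\Psi_t\ \text{ has frequencies in }(t,\infty),\\
&F\Phi_t^\sharp+\Psi_t^\sharp\ \text{ has frequencies in $[0,\infty)$ and constant term }\sigma_t .
\end{aligned}
\end{equation}
The first assertion is the definition of $\Psi_t$. For the second, $F^\sharp\Phi_t+\Psi_t$ has no frequency larger than $t$ and agrees with $w\Phi_t$ on $(-\infty,t]$; now use \eqref{Phi}.

By \eqref{spec}, the series
\[
\Phi_t\Psi_t^\sharp+\Phi_t^\sharp\Psi_t=\Phi_t(F\Phi_t^\sharp+\Psi_t^\sharp)-\Phi_t^\sharp(F\Phi_t-\Psi_t)
\]
has no negative frequency and has constant term $\sigma_t$. It is invariant under $\sharp$, so it equals $\sigma_t$. Thus
\begin{equation}\label{wr}
\phi_t\psi_t^\sharp+\phi_t^\sharp\psi_t=1,\qquad\det N_t=i .
\end{equation}

The left limit $\Phi_{t-}$ has frequencies in $[0,t)$, and $w\Phi_{t-}$ vanishes on $(0,t)$. Hence $we_t\Phi_{t-}^\sharp$ vanishes on $(0,t)$ and has the coefficient $\sigma_{t-}$ at $t$. Uniqueness in \eqref{Phi} gives $\alpha_t=(w\Phi_{t-})[t]/\sigma_{t-}$ and the first two of the Szeg\H{o} relations
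\begin{equation}\label{szego}
\Phi_t=\Phi_{t-}-\alpha_te_t\Phi_{t-}^\sharp,\quad
\sigma_t=(1-|\alpha_t|^2)\sigma_{t-},\quad
\Psi_t=\Psi_{t-}+\alpha_te_t\Psi_{t-}^\sharp .
\end{equation}
The third holds because, by the left limits of \eqref{spec}, the series
\[
(F\Phi_{t-}-\Psi_{t-})-\alpha_te_t(F\Phi_{t-}^\sharp+\Psi_{t-}^\sharp)
\]
has frequencies in $(t,\infty)$. Therefore
\begin{equation}\label{Ct}
N_t=C_tN_{t-},\qquad C_t=\frac1{\sqrt{1-|\alpha_t|^2}}\begin{bmatrix}1&\bar\alpha_t\\ \alpha_t&1\end{bmatrix}.
\end{equation}

Direct multiplication, using \eqref{wr}, shows that for $t=2a$ and $D=\diag(1,-1)$,
\[
H(a)=N_t(0)^*N_t(0),\qquad JH(a)=-iN_t(0)^{-1}DN_t(0).
\]
So $H$ is a jump function, $H>0$ and $\det H=1$. It jumps at $a$ exactly when $C_t^2$ is not the identity, that is, when $\alpha_t\neq0$. We have $|\alpha_t|\leq\|\Phi_t-\Phi_{t-}\|_1$, and by \eqref{neumann} the frequencies of $\Phi_t$ lie in the group generated by those of $w$. This proves (1). If $E$ has real coefficients, then $H$ is diagonal and $m=2\Phi_t(0)^2/\sigma_t$. Since $\log m$ is the sum of its initial value and its jumps, \eqref{szego} gives \eqref{prod}.

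Put $M_a(z)=N_{2a}(0)^{-1}N_{2a}(z)$. For fixed $z$, it has the form $g_1(a)e^{iazD}g_2(a)$ with jump functions $g_1,g_2$. By the product rule, it is the sum of an absolutely continuous function and a jump function. Its jumps cancel by \eqref{Ct}. Hence it is absolutely continuous, and
\[
\partial_aM_a=izN_{2a}(0)^{-1}DN_{2a}(z)=-zJH(a)M_a .
\]
Also $M_0$ is the identity, and $M_a^\sharp=M_a$ because $\sharp$ interchanges the rows of $N_t$. Finally, the two components of $N_t\,{}^t(A,B)$ are
\begin{equation}\label{V}
V_t:=A(F\phi_t^\sharp+\psi_t^\sharp),\qquad V_t^\sharp=-A(F\phi_t-\psi_t).
\end{equation}
By \eqref{spec}, neither has a frequency below $a-L$. So both lie in $W_{L-a}$, which proves (2).\hfill$\Box$

\subsection{Proof of (3)}
Put $u_z(\zeta)=(A(\zeta)-A(z))/(\zeta-z)$, an element of $PW_L$.

\begin{lemma}\label{lem_bez}
Let $\Im z>0$. Suppose that $a=0$, or that $2a<\tau\leq 2L$ and $T_{[0,\tau)}\gg0$. Then there is $v\in u_z+PW_a$ such that $Q(v,f)=0$ for all $f\in PW_a$, and $Q(v)=2\pi^2K(a;z)$.
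\end{lemma}
\begin{proof}
For $a=0$, the relations \eqref{spec}, \eqref{wr} and \eqref{V} hold without any positivity. Omit the index $t=2a$, and take $Y>\Im z$. By \eqref{wr} we have $\phi V+\phi^\sharp V^\sharp=A$ and $\psi^\sharp V^\sharp-\psi V=iB$. So
\[
v(\zeta):=\frac{A(\zeta)-\phi(\zeta)V(z)-\phi^\sharp(\zeta)V^\sharp(z)}{\zeta-z}
\]
lies in $u_z+PW_a$, and \eqref{V} gives $Fv=h_1+h_2/A$, where
\begin{align*}
h_1(\zeta)&=\frac{\psi^\sharp(\zeta)V^\sharp(z)-\psi(\zeta)V(z)-iB(\zeta)}{\zeta-z}\in PW_L,\\
h_2(\zeta)&=\frac{V^\sharp(\zeta)V(z)-V(\zeta)V^\sharp(z)}{\zeta-z}\in PW_{L-a}.
\end{align*}
By Cauchy's theorem, $Q(v,f)=\oint h_2f^\sharp/A$ for $f\in PW_L$. If $f\in PW_a$, the integrand is in the Hardy class $H^1$ of each of the half-planes $\pm\Im\zeta>Y$, so the integral vanishes. The same applies to $h_2/((\zeta-\bar z)A)$. Hence
\[
Q(v)=Q(v,u_z)=\oint\frac{h_2(\zeta)}{\zeta-\bar z}\,d\zeta=-2\pi i\,h_2(\bar z)=\pi\frac{|V(z)|^2-|V^\sharp(z)|^2}{\Im z}.
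\]
Since ${}^t(V,V^\sharp)=N(0)\,{}^t(A(a,z),B(a,z))$, the last numerator equals $2\Im(\overline{A(a,z)}B(a,z))$ by \eqref{wr}.
\end{proof}

Under the hypothesis of the theorem, with $G=1$, Lemma \ref{lem_QT} gives $Q\geq0$ on $PW_L$. Thus
\[
2\pi^2K(a;z)=\min_{f\in PW_a}Q(u_z-f).
\]
This tends to $0$ as $a\to L$, because $Q$ is bounded and $\bigcup_{a<L}PW_a$ is dense in $PW_L$.\hfill$\Box$

\medskip
For $a=0$ we have $v=u_z$. Polarization and analytic continuation then give, for every $E$ satisfying \eqref{stand},
\begin{equation}\label{bez}
Q(u_z,u_{z'})=\pi\,\frac{E(z)\overline{E(z')}-E^\sharp(z)\overline{E^\sharp(z')}}{i(\overline{z'}-z)} .
\end{equation}

\section{Proof of Theorem \ref{thm_crit}}\label{sec_pcrit}

\subsection{Preparations}
We use the following classical facts.
\begin{enumerate}
\item[(Z)] Let $f\in W_L$ and $f[\pm L]\neq0$. The zeros of $f$ lie in a horizontal strip, and the number of them with real part in an interval of length $x$ is $Lx/\pi+O(1)$. In any horizontal strip, $|f|$ is bounded below at any fixed positive distance from the zeros (\cite[Chapter VI]{Le80}; see also \cite{La}).
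\item[(P)] (Plancherel--P\'olya \cite{Le96}.) If a sequence $(\rho)$ lies in a horizontal strip and has boundedly many terms in each vertical strip of width one, then $\sum|u(\rho)|^2\leq C\|u\|^2$ on $PW_L$.
\item[(B)] (Beurling; see \cite{OU}.) If $Z\subset\R$ is separated and
\[
\liminf_{x\to\infty}\ \inf_{y\in\R}\ \#(Z\cap[y,y+x])/x>b/\pi,
\]
then $\sum_{\rho\in Z}|u(\rho)|^2\geq c\|u\|^2$ on $PW_b$ for some $c>0$.
\item[(LG)] (Levin--Golovin \cite[Lectures 22, 23]{Le96}.) If the zeros of $f$ in (Z) are real, simple and separated, they satisfy the last inequality on $PW_L$.
\end{enumerate}

\begin{lemma}\label{lem_res}
Let $E\in W_L$ satisfy \eqref{stand}. If the poles $\rho$ of $F$ are real and simple, with residues $i\mu_\rho$ and $\mu_\rho>0$, then
\begin{equation}\label{res}
Q(u)=2\pi\sum_\rho\mu_\rho|u(\rho)|^2\qquad(u\in PW_L).
\end{equation}
This is the case if $|E^\sharp|\leq|E|$ in the upper half-plane. Under that condition, for each $\varepsilon>0$, the zeros $\rho$ of $A$ with $|B(\rho)|\geq\varepsilon$ are real, simple and separated, and their $\mu_\rho$ have a positive lower bound.
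\end{lemma}
\begin{proof}
By (Z), $F$ is bounded on a sequence of vertical segments joining the lines $\Im\zeta=\pm Y$ and tending to $\pm\infty$. So \eqref{res} follows from the residue theorem.

The inequality $|E^\sharp|\leq|E|$ means that $\Re F\geq0$ in the upper half-plane. This forces the poles to be as stated, and $B/A$ increases from $-\infty$ to $+\infty$ between consecutive poles. A zero of $A$ with $|B(\rho)|\geq\varepsilon$ is a pole, with $\mu_\rho=|B(\rho)/A'(\rho)|$. Between two such zeros lies a zero of $B$. Since $A'$ and $B'$ are bounded on $\R$, the last assertions follow.
\end{proof}

Let $\Omega=(\R/2\pi\Z)^d$ with its Haar probability measure, and let $\ell=(\ell_1,\dots,\ell_d)$. For $\theta\in\Omega$ and $f$ with frequencies in $\Gamma$, define $f_\theta$ by $f_\theta[n\cdot\ell]=e^{in\cdot\theta}f[n\cdot\ell]$. The map $f\mapsto f_\theta$ commutes with products, $\sharp$ and differentiation, and $f_{\theta+x\ell}(z)=f_\theta(z+x)$. By Weyl's theorem, the averages of a Riemann integrable function along segments of the line $\R\ell\subset\Omega$ tend to its integral, uniformly as their length tends to infinity.

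\begin{lemma}\label{lem_null}
If $f$ and $g$ are nonzero coprime exponential polynomials with frequencies in $\Gamma$, then $f_\theta$ and $g_\theta$ have no common zero for almost every $\theta$.
\end{lemma}
\begin{proof}
We have $f_\theta(z)=p(\theta+z\ell)$ and $g_\theta(z)=q(\theta+z\ell)$, where $p$ and $q$ are coprime Laurent polynomials in the exponentials of the coordinates. Hence the set $\{(\theta,z)\in\C^{d+1}:f_\theta(z)=g_\theta(z)=0\}$ has complex dimension at most $d-1$. Near any of its points, apply the Weierstrass preparation theorem in $z$ to both functions. The resultant of the two Weierstrass polynomials is holomorphic in $\theta$, and it is not identically zero by the bound on the dimension. So its real zeros form a null set. Countably many such neighbourhoods cover the set.
\end{proof}

Conditions (1)--(4) do not change when $E$ is replaced by $E_0$. In proving their equivalence we therefore assume that $G=1$ and $L_0=L$.

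\subsection{Proof of necessity}
Assume (1). Let $\Omega_\varepsilon$ be the set of $\theta$ such that $|A_\theta(z)|+|B_\theta(z)|\leq\varepsilon$ for some $z$ with $0\leq\Re z\leq1$ and $|\Im z|\leq Y$. These sets are compact, and their measures $|\Omega_\varepsilon|$ tend to $0$ with $\varepsilon$ by Lemma \ref{lem_null}.

If $A(\rho)=0$ and $|B(\rho)|<\varepsilon$, then $x\ell\in\Omega_\varepsilon$ for $\Re\rho-1\leq x\leq\Re\rho$. Majorize the indicator of $\Omega_\varepsilon$ by continuous functions, and use (Z) and Weyl's theorem. It follows that an interval of length $x$ contains the real parts of at most $C|\Omega_\varepsilon|x+o(x)$ such zeros, counted with multiplicity. Here $C$ is independent of $\varepsilon$, and the bound is uniform in the interval.

Given $b<L$, we can thus choose $\varepsilon$ so that the remaining zeros of $A$ satisfy the density condition in (B). By Lemma \ref{lem_res} and (B), $Q(u)\geq c\|u\|^2$ on $PW_b$ with $c>0$. Lemma \ref{lem_QT} now gives (3). Clearly (3) implies (2) and (4).\hfill$\Box$

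\subsection{Proof of sufficiency}
Condition (2) implies (1), by Lemma \ref{lem_QT} and \eqref{bez} with $z'=z$. We show that (4) implies (3).

\textbf{Step 1.} \emph{If $T_{[0,t]}\gg0$, then $T_{[0,t']}\gg0$ for some $t'>t$.}
Discard the frequencies of $w$ outside $[-t-1,t+1]$, and put $k=1-w/\|w\|_1$. Let $K_I$ be the compression of multiplication by $k$ to $\ell^2(I)$, so that $r:=\|K_{[0,t]}\|<1$. Let $S$ consist of $0$ and the frequencies of $k$, let $m=\#S$, and let $S_n$ be the set of sums of $n$ elements of $S$. Choose $n$ with $(n+1)^mr^n<1$, and then $t'\in(t,t+1)$ with $S_{2n}\cap(t,t']=\emptyset$.

Put $I=[0,t']$. For $\gamma\in I$, the set $X=I\cap(\gamma+S_n)$ has diameter at most $t$ and at most $(n+1)^m$ points. Hence $K_I^ne_\gamma=K_X^ne_\gamma$ has $\ell^1$-norm at most $(n+1)^mr^n$. Schur's test for the Hermitian matrix $K_I^n$ gives $\|K_I\|<1$, so $T_I\gg0$.

\textbf{Step 2.} Let $t_0$ be the supremum of the $t$ with $T_{[0,t]}\gg0$; note that $t=0$ has this property. Suppose that $t_0<2L$. Every finite subset of $(0,t_0]$ has diameter less than $t_0$, so $T_{(0,t_0]}\geq0$. By (4), this operator is invertible and its Schur complement $\sigma_{t_0}$ is positive. Thus $T_{[0,t_0]}\gg0$, which contradicts Step 1.

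\textbf{Step 3.} Finally, let $B=-A'$, with $G$ arbitrary. The poles of $F=iA'/A$ are the zeros of $A$. Condition (1) excludes nonreal poles. Conversely, if all zeros are real, then \eqref{res} holds with $\mu_\rho$ the multiplicity of $\rho$, and (2) follows from Lemma \ref{lem_QT}.\hfill$\Box$

\section{Proof of Theorem \ref{thm_count}}\label{sec_pcount}

The proof compares dimensions by means of a trace per unit length, as in the index theory of \cite{CDSS}. We replace $E$ by $E_0$, so that $A$ and $B$ are coprime and $L=L_0$. Let $n_f(\theta)$ be the number of zeros of $f_\theta$ in $\{0\leq\Re z<1,\ \Im z>0\}$, and put $\delta(f)=\int_\Omega n_f\,d\theta$. For the functions $f$ used below, these zeros have bounded imaginary part, so $n_f$ is bounded by compactness.

\textbf{Step 1: the limit distribution.}
Let $\mathcal T_\theta$ be the operator on $PW_L$ that represents the form $Q_\theta$ attached to $E_\theta$. Let $s_0(\zeta)=\sin(L\zeta)/(\pi\zeta)$ be the reproducing kernel at $0$. Define a measure $\nu$ on $\R$, of total mass $L/\pi$, by
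\[
\int\varphi\,d\nu=\int_\Omega\langle\varphi(\mathcal T_\theta)s_0,s_0\rangle\,d\theta .
\]
Expand $\mathcal T_\theta^j$ by \eqref{Qw}. Integration over $\theta$ keeps only the products of shifts whose sum is zero. Hence
\[
\int\lambda^j\,d\nu(\lambda)=\frac1{2\pi}\int_0^{2L}h_j(s)\,ds,
\]
where $h_j(s)$ is the diagonal entry of $T_{[0,2L)}^j$ at $s$. This is a right-continuous step function with jumps in $\Gamma$.

If $d\geq2$, the sets $\Gamma_R$ are equidistributed in $[0,2L)$ by Weyl's theorem, and the diagonal entry of $T_{\Gamma_R}^j$ at $\gamma$ equals $h_j(\gamma)$ except for a proportion $O_j(1/R)$ of the $\gamma\in\Gamma_R$. If $d=1$, the average of $h_j$ over $\Gamma_R$ is exactly its average over $[0,2L)$. In both cases the moments converge, so the normalized eigenvalue distribution of $T_{\Gamma_R}$ converges weakly to $(\pi/L)\nu$. We shall prove that
\begin{equation}\label{inertia}
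\nu((-\infty,0))=\delta(E),\qquad \nu((0,\infty))=L/\pi-\delta(E).
\end{equation}
Then $\nu(\{0\})=0$, and the first assertion of the theorem holds with $\delta$ in place of $\dens$.

\textbf{Step 2: a generic case.}
Assume that $E[L]\neq0$ and that $E_\theta$ has only simple zeros for almost every $\theta$. By Lemma \ref{lem_null}, we may restrict to a set of $\theta$ of full measure, invariant under $\R\ell$, on which moreover $E_\theta$ and $E_\theta^\sharp$ have no common zero. In particular, $E_\theta$ has no real zero.

Fix such a $\theta$ and omit it from the notation. Let $Z$ be the set of zeros of $E$ in the upper half-plane. The formula
\[
u_z(\zeta)=\sum_\lambda iA[\lambda]\int_0^\lambda e^{is\zeta}e^{i(\lambda-s)z}ds
\]
shows that, for $f\in PW_L$, the function $z\mapsto\langle u_z,f\rangle$ lies in $PW_L$ and has norm $O(\|f\|)$. By (Z) and (P), the map $Sc=\sum_{\rho\in Z}c_\rho u_\rho$ is bounded from $\ell^2(Z)$ to $PW_L$. By \eqref{bez},
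\[
Q(Sc)=-\pi\int_0^\infty|g_c(s)|^2ds,\qquad g_c(s)=\sum_{\rho\in Z}c_\rho E^\sharp(\rho)e^{i\rho s}.
\]
This holds first for finite sums, and then for all $c$ by continuity, with convergence in $L^2(0,\infty)$.

For $\rho\in Z$, write $e^{iLz}E(z)/(z-\rho)=\int_0^{2L}p(s)e^{isz}ds$ with $p\in L^2$. Then
\[
\int_0^{2L}g_c(s)p(s)\,ds=c_\rho E^\sharp(\rho)e^{iL\rho}E'(\rho).
\]
So $Q(Sc)<0$ whenever $c\neq0$. If $P$ is the spectral projection of $\mathcal T$ for $(-\infty,0)$, it follows that $X=PS$ is injective.

The isometry in the polar decomposition of $X$ maps the standard basis of $\ell^2(Z)$ to an orthonormal family $(f_{\theta,\rho})_{\rho\in Z_\theta}$ in the range of $P_\theta$. This isometry is the strong limit of $X(X^*X+\varepsilon)^{-1/2}$ as $\varepsilon\to0$. So the family is measurable in $\theta$, and it inherits from $u_z$ and $Q$ the property
\[
f_{\theta+x\ell,\,\rho-x}(\zeta)=f_{\theta,\rho}(\zeta+x)\qquad(x\in\R).
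\]
Bessel's inequality and the invariance of Haar measure now give
\begin{align*}
\nu((-\infty,0))&\geq\int_\Omega\sum_{\rho\in Z_\theta}|f_{\theta,\rho}(0)|^2\,d\theta
=\int_\R\int_\Omega\sum_{0\leq\Re\rho+x<1}|f_{\theta,\rho}(0)|^2\,d\theta\,dx\\
&=\int_\Omega\sum_{0\leq\Re\rho<1}\int_\R|f_{\theta,\rho}(x)|^2\,dx\,d\theta=\delta(E).
\end{align*}

For the zeros in the lower half-plane, \eqref{bez} gives $Q(Sc)=\pi\int_{-\infty}^0|g_c|^2$. By (Z), their mean number in a vertical strip of width one is $L/\pi-\delta(E)$. The same argument, with $e^{-iLz}$ in place of $e^{iLz}$, gives $\nu((0,\infty))\geq L/\pi-\delta(E)$. Since $\nu$ has mass $L/\pi$, both inequalities are equalities.

\textbf{Step 3: the general case.}
For $\kappa>0$ put $E^\kappa=A-i\kappa B=A(1+\kappa F)$. It satisfies \eqref{stand}, and its series $w$ is $\kappa$ times that of $E$. So the left sides of \eqref{inertia} do not depend on $\kappa$. We have $E^\kappa[L]=0$ for at most one $\kappa$. If $A_\theta$ and $B_\theta$ have no common zero, then a multiple zero of $E_\theta^\kappa$ makes $-1/\kappa$ one of the countably many critical values of $F_\theta$. By Fubini's theorem, Step 2 applies to $E^\kappa$ for almost every $\kappa$.

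For almost every $\theta$, the function $E_\theta$ has no zero on $\R$ (Lemma \ref{lem_null}) or on the lines $\Re z=0,1$ (Fubini's theorem). Let $\kappa\to1$ through admissible values. By Hurwitz's theorem and bounded convergence, $\delta(E^\kappa)\to\delta(E)$. This proves \eqref{inertia}.

Suppose that the original pair had $B=-A'$. For almost every $\theta$, the zeros of $(A_0)_\theta$ are simple, by Lemma \ref{lem_null} applied to $A_0$ and $A_0'$, and they avoid the lines $\Re z=0,1$. At a real zero $\rho$, the residue of $F_\theta$ is $i\mu$ with $\mu$ a positive integer. The nearby zero of $E_\theta^\kappa$ is $\rho-i\kappa\mu+O(\kappa^2)$, which lies in the lower half-plane for small $\kappa$. Letting $\kappa\to0$, we obtain $\delta(E_0)=\delta(A_0)$.

\textbf{Step 4: from averages to densities.}
The functions $n_{E_0}$ and $n_{A_0}$ are continuous at the points $\theta$ described in Step 3; for $A_0$, this uses that a simple real zero of a real function stays real under real perturbations. They are therefore Riemann integrable. Since $\int_0^xn_f(y\ell)\,dy$ counts the zeros in the definition of $\dens(f)$ up to $O(1)$, Weyl's theorem gives $\delta=\dens$ for $E_0$ and $A_0$.

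The same argument shows that the multiple zeros of $A_0$ have density zero. So the distinct zeros of $A$ have density $L_0/\pi$, and the real ones have density $L_0/\pi-2\dens(A_0)$. This proves the last formula.\hfill$\Box$

\section{Proof of Theorems \ref{thm_bij}, \ref{thm_rig} and Corollary \ref{cor_sep}}\label{sec_prest}

\subsection{Proof of Theorem \ref{thm_bij}}
\textbf{Step 1: the direct problem.}
Let $H\in\mathcal J_L$, extended by continuity to $a=L$. Then $S=H^{1/2}$ is a jump function and $SJS=J$. For a solution $y$ of \eqref{can}, put
\[
\eta=Sy,\qquad \mathcal E_\pm=\eta_1\mp i\eta_2,\qquad \xi={}^t(e_{-a}\mathcal E_+,\,e_a\mathcal E_-).
\]
The absolutely continuous part of $d\eta$ is $-zJ\eta\,da$. Hence $\xi$ is a jump function of $a$, with
\[
\xi(a-)=(I+X_a)\xi(a),\qquad I+X_a=\begin{bmatrix}p_a&q_ae_{-2a}\\ \bar q_ae_{2a}&\bar p_a\end{bmatrix}.
\]
Here $p_a$ and $q_a$ express the real matrix $S(a-)S(a)^{-1}$ in the coordinates $\mathcal E_\pm$. So $|p_a|^2-|q_a|^2=1$ and $\sum(|p_a-1|+|q_a|)<\infty$. Iteration gives
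\[
\xi(a)=\sum_{n\geq0}\ \sum_{a<a_1<\dots<a_n\leq b}X_{a_1}\cdots X_{a_n}\,\xi(b).
\]
The series converges in $\ell^1$, and is the limit of the products obtained by keeping finitely many jumps. Thus the matrix carrying $y(b)$ to $y(a)$ has determinant one and entries in $W_{b-a}$, with norms bounded independently of $a$ and $b$.

Now let $y(L)={}^t(1,0)$. Then $E\in W_L$ and $E(0)=1$. Let $\Im z\geq0$, and consider a product with finitely many jumps. As $a$ decreases from $L$, the inequality $|\mathcal E_-|\leq|\mathcal E_+|$ is preserved. The quantity $|e_{L-a}\mathcal E_+|$ is constant between jumps, and is multiplied by at least $|p_a|-|q_a|$ at a jump. Since $\prod(|p_a|-|q_a|)>0$, passing to the limit gives a positive lower bound for $|e_L\mathcal E_+|$ at $a=0$. The passage from $\eta(0)$ to $y(0)$ is one more step of the same kind. So $\inf_{\Im z\geq0}|e_LE|>0$.

\textbf{Step 2: the terminal value.}
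Suppose that $H\in\mathcal J_L$ is given by \eqref{defH}, and let $y$ be the solution constructed in Section \ref{sec_pH}. Its entries lie in $W_{L-a}$, and their norms are bounded by Step 1. Hence $y(a,z)-y(a,0)\to0$ as $a\to L$. Since $y(a,0)$ is independent of $a$, we obtain $y(L,z)={}^t(A(0),B(0))$ for all $z$.

\textbf{Step 3: surjectivity.}
Let $E\in W_L$ and $\inf_{\Im z\geq0}|e_LE|>0$. Then $E[-L]\neq0$, and $\Theta=E^\sharp/E$ is bounded in the upper half-plane and unimodular on $\R$. So $|\Theta|\leq1$ there. The mean value of $\Theta$ on every horizontal line in the closed upper half-plane is $\overline{E[L]}/E[-L]$. If this had modulus one, the almost periodic function $\Theta$ would be constant. Then $E$ would have no zeros at all, contrary to (Z). Thus \eqref{stand} holds.

By Lemma \ref{lem_res}, the zeros of $A$ are real. At these zeros $|B|=|E|$ is bounded below, so they are simple and separated, and the $\mu_\rho$ are bounded below. Now (LG) and Lemma \ref{lem_QT} give $T_{[0,2L)}\gg0$. By Section \ref{sec_pH} with $\tau=2L$, formula \eqref{defH} defines an element of $\mathcal J_L$. If $E(0)=1$, Step 2 shows that this element is mapped to $E$.

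\textbf{Step 4: injectivity.}
Let $H,\tilde H\in\mathcal J_L$ give the same $E$, and let $M_a,\tilde M_a$ be their fundamental matrices, equal to the identity at $a=0$. Let $r$ and $\tilde r$ be rows of $M_a$ and $\tilde M_a$. By Step 1,
\[
(\tilde r_1r_2-\tilde r_2r_1)A=r_2(\tilde r_1A+\tilde r_2B)-\tilde r_2(r_1A+r_2B)\in W_aW_{L-a}\subset W_L .
\]
Since $A[\pm L]\neq0$, the entire function $\tilde r_1r_2-\tilde r_2r_1$ is bounded, hence constant. Up to sign, the entries of $\tilde M_aM_a^{-1}$ are of this form. Setting $z=0$ shows that $\tilde M_a=M_a$. Therefore $\tilde H=H$ almost everywhere, and everywhere by right continuity.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor_sep}}
Condition (1) implies (2) by \eqref{res}, (LG) and Lemma \ref{lem_QT}. Condition (2) implies (3) by Section \ref{sec_pH} with $\tau=2L$.

Assume (3). By Theorem \ref{thm_crit} the zeros of $A$ are real. The proof that (4) implies (3) in that theorem gives $T_{[0,t]}\gg0$ for all $t<2L$, so $L_0=L$ by Remark \ref{rem_ker}. Thus $H$ is a jump function on each $[0,b)$ with $b<L$, and bounded variation gives $H\in\mathcal J_L$. By Steps 1 and 2 above, a matrix that is bounded on $\R$ carries ${}^t(A(x),B(x))$ to a nonzero constant vector. Hence $\inf_\R|E|>0$, and (1) follows from Lemma \ref{lem_res}.\hfill$\Box$

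\subsection{Proof of Theorem \ref{thm_rig}}
If the frequencies are commensurable, then $\Gamma$ can be taken cyclic, and Theorem \ref{thm_H} allows only finitely many jumps.

Conversely, suppose that $\alpha_t\neq0$ only at $t_1<\dots<t_n$, and put $t_0=0$ and $t_{n+1}=2L_0$. Form the functions $V_t$ of \eqref{V} for $E_0$, and put $\Theta_j=V_{t_j}^\sharp/V_{t_j}$. On $[t_j,t_{j+1})$ the series $\Phi_t$ and $\Psi_t$ are constant, so $V_t=e_{(t-t_j)/2}V_{t_j}$. Since $V_t\in W_{L_0-t/2}$, letting $t\to2L_0$ shows that $V_{t_n}$ is a nonzero multiple of $e_{t_n/2-L_0}$. Together with \eqref{Ct}, this gives
\[
\Theta_n=c\,e_{t_{n+1}-t_n}\quad(|c|=1),\qquad
\Theta_{j-1}=e_{t_j-t_{j-1}}\frac{\Theta_j-\alpha_{t_j}}{1-\bar\alpha_{t_j}\Theta_j}\quad(1\leq j\leq n).
\]

Let $\chi:\Gamma\to\R$ be an injective homomorphism. For a nonzero $f$ with finitely many frequencies, all in $\Gamma$, let $\val f$ be the minimum of $\chi$ over these frequencies. This extends to a valuation on the field of fractions. If $\val\Theta_j\neq0$, the last quotient has valuation $0$, because $\alpha_{t_j}\neq0$. By descending induction, $\val\Theta_j=\chi(t_{j+1}-t_j)\neq0$ for all $j$.

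On the other hand, $\Phi_0=1$ and $\Psi_0=L$, so
\[
\Theta_0=\frac{LA-iA'}{LA+iA'}=\frac{\sum_\lambda(L+\lambda)A[\lambda]e_\lambda}{\sum_\lambda(L-\lambda)A[\lambda]e_\lambda}.
\]
Suppose that $A$ has a frequency $\lambda_1\notin\Q L$. Take a homomorphism with values $0$ at $L$ and $-1$ at $\lambda_1$, and perturb it slightly to an injective $\chi$. Then the frequency of $A$ that minimizes $\chi$ is different from $\pm L$, so $\val\Theta_0=0$. This is a contradiction.

For the last assertion, fix $L>M>1+\sqrt2$ and put
\[
g=\sum_{\substack{j,k\geq0\\ j+k\sqrt2\leq M}}\frac{4^{-j-k}}{j!\,k!}\,e_{j+k\sqrt2},\qquad A=e_{-L}g+e_Lg^\sharp .
\]
We have $|g|\geq2-e^{1/2}>0$ for $\Im z\geq0$. By Step 3 of the proof of Theorem \ref{thm_bij}, applied to $2e_{-L}g$, the zeros of $A$ are real, simple and separated. In particular $L_0=L$ for $B=-A'$.

At frequencies up to $M$, the function $e_LA$ agrees with $\exp((e_1+e_{\sqrt2})/4)$. Hence $F=iA'/A$ agrees there with $L-(e_1+\sqrt2\,e_{\sqrt2})/4$. So for $t\leq M$, formula \eqref{neumann} holds with
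\[
k=\frac{e_1+e_{-1}+\sqrt2\,(e_{\sqrt2}+e_{-\sqrt2})}{8L},\qquad\|k\|_1<1 .
\]
All its terms have nonnegative coefficients. Therefore $\alpha_t\neq0$ as soon as some path with steps $\pm1,\pm\sqrt2$ leads from $0$ to $t$ and stays in $(0,t]$ after leaving $0$.

Let $t\in\Z+\sqrt2\,\Z$ and $1+\sqrt2\leq t\leq M$. Put $I=(0,1+\sqrt2]$. The map sending $x\in I$ to whichever of $x+1$ and $x-\sqrt2$ lies in $I$ is the rotation by $1$ modulo $1+\sqrt2$. The two-sided orbit of the point $1$ is $I\cap(\Z+\sqrt2\,\Z)$, and $t$ is joined to this orbit by steps $-1$. So the path exists, and the jumps of $H$ are dense in $[(1+\sqrt2)/2,M/2]$.\hfill$\Box$

\section{Concluding remarks}\label{sec_end}

By \cite{ACV}, Theorem \ref{thm_H} attaches an explicit canonical system to the restriction of a Lee--Yang polynomial to any positive direction. The Lee--Yang polynomials raised at the end of \cite{Su12} correspond to the diagonal direction. For incommensurable frequencies our criterion consists of infinitely many inequalities, and Theorem \ref{thm_rig} shows that the Hamiltonian itself then takes infinitely many steps. Two problems remain.

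(1) When $A$ has nonreal zeros, Theorem \ref{thm_count} counts them, but we have not constructed an indefinite Hamiltonian, as \cite{Su21} does for polynomials. The operators $T_{(0,t]}$ need not be invertible in that case. It would be interesting to know whether a weaker notion of Hamiltonian exists whose negative part measures $\dens(A_0)$.

(2) We know exactly when the set of jumps is finite, and we know that it can be dense in an interval. We do not know how to describe its closure in terms of the frequencies of $A$.

\end{document}
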